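\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoL}{Theorem \ref{lower}}
\newtheorem*{theoU}{Theorem \ref{upper}}
\newtheorem*{coro}{Corollary \ref{asymptotic}}
\newtheorem*{prop}{Proposition \ref{key}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\init}{\mathrm{in}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Eev}{E_{\mathrm{ev}}}
\newcommand{\Eodd}{E_{\mathrm{odd}}}

\begin{document}
\title[Smallest maximal commutative subalgebras]{Initial monomials and the smallest maximal commutative subalgebras of the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu(n)$ be the least dimension of a maximal commutative subalgebra of the exterior algebra on $n=2m+1$ generators, over an algebraically closed field of characteristic not $2$. We prove that
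$$\mu(n)=3\cdot 2^{n-2}-\frac12\binom{2m}{m}+\left\lceil \frac{1}{n+1}\binom nm\right\rceil$$
for all sufficiently large $n\equiv 3 \pmod 4$. This is smaller than the value conjectured by Domokos and Zubor. For $n\equiv 1\pmod 4$ we prove that the first two terms are the same and that the remainder has the same order of magnitude, which answers a question of Bovdi and Leung negatively. The lower bounds hold for all odd $n\geq 3$ and over all fields of characteristic not $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Commutative subalgebras of the exterior algebra are linear analogues of intersecting families of sets. Let $K$ be a field of characteristic not $2$, and let $E=\bigoplus_{k=0}^nE_k$ be the exterior algebra of an $n$-dimensional $K$-vector space $V$. Domokos and Zubor \cite{DZ} found the largest dimension of a commutative subalgebra of $E$. They also showed that, for even $n$, every commutative subalgebra which is maximal under inclusion has dimension $3\cdot2^{n-2}$. For odd $n$ the maximal ones can have different dimensions, and our subject is the smallest of these dimensions, denoted by $\mu(n)$.

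We begin with what has been conjectured about $\mu(n)$. Throughout, $n=2m+1\geq3$, and
$$b(n)=2^{n-1}+\sum_{k>m,\ k\text{ odd}}\binom nk=3\cdot2^{n-2}+\frac{(-1)^m}{2}\binom{2m}{m}.$$
Suppose that $m$ is odd, and let $\mathcal F$ be a maximal intersecting family of $m$-subsets of $[n]=\{1,\dots,n\}$. The monomials of even degree, those of degree greater than $m$, and those indexed by $\mathcal F$ span a maximal commutative subalgebra of dimension $b(n)+|\mathcal F|$. Domokos and Zubor conjectured (\cite[Conjecture 7.4]{DZ}) that nothing smaller exists, that is,
\begin{equation}\label{DZconj}
\mu(n)=b(n)+i(n),
\end{equation}
where $i(n)$ is the least size of such a family.

For even $m$, they conjectured that $\mu(n)\geq3\cdot2^{n-2}$ (\cite[Conjecture 7.3]{DZ}). Bovdi and Leung \cite{BL} disproved this with subalgebras spanned by monomials; see also \cite{L}. They asked whether their examples have the least possible dimension (\cite[Conjecture 6]{BL}). By the formulas in \cite{BL}, these examples have dimension
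\begin{equation}\label{BLdim}
3\cdot2^{n-2}-\Big(\frac3{64}+o(1)\Big)\binom{2m}m .
\end{equation}

We will prove the following two theorems. Together they determine $\mu(n)$ for all large $n\equiv3\pmod4$ when $K$ is algebraically closed.

\begin{theoL}
Let $K$ be any field of characteristic not $2$.
\begin{itemize}
\item[(i)] If $m$ is odd, then $\mu(n)\geq b(n)+\left\lceil\frac1{n+1}\binom nm\right\rceil$.
\item[(ii)] If $m$ is even, then $\mu(n)\geq b(n)-\binom{2m}{m-1}+\frac1n\binom{2m}{m-1}$.
\end{itemize}
\end{theoL}

\begin{theoU}
Let $K$ be algebraically closed, and let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] If $m$ is odd, then $\mu(n)=b(n)+\left\lceil\frac1{n+1}\binom nm\right\rceil$.
\item[(ii)] If $m$ is even, then $\mu(n)\leq b(n)-\binom{2m}{m-1}+\frac1n\binom{n}{m-1}+4n^3$.
\end{itemize}
\end{theoU}

For even $m$ the two bounds do not coincide, and we do not obtain the exact value. They are close enough to give the following uniform answer.

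\begin{coro}
Let $K$ be algebraically closed, and define $c_n$ by
$$\mu(n)=3\cdot2^{n-2}-\Big(\frac12-\frac{c_n}n\Big)\binom{2m}m .$$
Then $c_n=2+o(1)$ for odd $m$, and $3-o(1)\leq c_n\leq4+o(1)$ for even $m$.
\end{coro}

Let us see how these results answer the two questions above. Every $m$-subset of $[n]$ is disjoint from exactly $m+1$ others. A maximal intersecting family contains, for each $m$-set, either that set or one disjoint from it. Hence
$$i(n)\geq\frac1{m+2}\binom nm=\frac2{n+3}\binom nm,$$
which is about twice the last term in Theorem \ref{upper}(i). Thus \eqref{DZconj} fails for all large $n\equiv3\pmod4$. Also, Corollary \ref{asymptotic} has $1/2$ where \eqref{BLdim} has $3/64$, so the examples of Bovdi and Leung are not the smallest when $n$ is large.

For the lower bounds we count linear syzygies, whose number can only drop when we pass to initial monomials. For Theorem \ref{upper}(i) we need the following subspace.

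\begin{prop}
Let $K$ be algebraically closed, and let $m$ be odd and sufficiently large. Then there is a subspace $G\subset E_m$ of dimension $\left\lceil\frac1{n+1}\binom nm\right\rceil$ such that $G=\{x\in E_m:xG=0\}$.
\end{prop}

This is a maximal rank statement for the multiplication $V\otimes G\to E_{m+1}$. It resembles the theorem of Hochster and Laksov \cite{HL} on linear syzygies of generic forms. The difference is that $G$ must satisfy $G^2=0$, so it is not a generic subspace. We construct almost all of $G$ one vector at a time. The last steps are replaced by a deformation, which uses a few syzygies planted at the start. Preparing such a reserve in advance is the idea of the absorbing method in combinatorics \cite{RRS}.

In \S1 we describe maximal commutative subalgebras and their initial monomials, and in \S2 we prove Theorem \ref{lower}. The inductive construction is carried out in \S3 for arbitrary systems of alternating forms. Proposition \ref{key} is proved in \S4, and Theorem \ref{upper} and Corollary \ref{asymptotic} in \S5.

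\section{Commutative subalgebras and initial monomials}

Fix a basis $e_1,\dots,e_n$ of $V=E_1$. Products in $E$ are written by juxtaposition, and $e_S=e_{s_1}\cdots e_{s_k}$ for $S=\{s_1<\dots<s_k\}$. The product of two subspaces means the span of the products. Let $\Eev$ and $\Eodd$ be the even and odd parts of $E$, and put $E_{\geq k}=\bigoplus_{j\geq k}E_j$. Let $\langle x,y\rangle$ be the coefficient of $e_{[n]}$ in $xy$. This is a perfect pairing between $E_k$ and $E_{n-k}$. Since $n$ is odd, it is also a perfect pairing between $\Eodd$ and $\Eev$.

For a subspace $D\subset\Eodd$, let $\Ann(D)=\{x\in\Eodd:xD=0\}$. The first assertion of the next lemma is the starting point of \cite{DZ}.

\begin{lemma}\label{structure}
The maximal commutative subalgebras of $E$ are the spaces $\Eev\oplus D$ with $D=\Ann(D)$. For such $D$, the space $M=D\oplus VD$ is an ideal with $M^2=0$ and $\dim M=2^{n-1}$.
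\end{lemma}

\begin{proof}
A subspace is a maximal commutative subalgebra if and only if it equals its centralizer. Every centralizer contains $\Eev$, and so has the form $\Eev\oplus D$ with $D\subset\Eodd$. Two odd elements commute if and only if their product is zero. Hence the centralizer of $\Eev\oplus D$ is $\Eev\oplus\Ann(D)$, and the first assertion follows.

If $D=\Ann(D)$, then $D^2=0$ and $\Eev D=D$. Therefore $\Eodd D=VD$, and $M$ is the ideal generated by $D$. In particular $M^2=0$. An odd element $x$ satisfies $xD=0$ if and only if $\langle x,D\Eodd\rangle=0$. So $D$ is the orthogonal complement of $VD$, and $\dim D+\dim VD=2^{n-1}$.
\end{proof}

Let $Y$ be a finite-dimensional $\mathbb Z$-graded vector space. For $0\neq y\in Y$, let $\init(y)$ be the lowest nonzero homogeneous component of $y$. For a subspace $W\subset Y$, let $\init(W)$ be the span of all $\init(y)$ with $0\neq y\in W$. Then $\dim\init(W)=\dim W$. We will use the standard fact that ranks do not increase under this degeneration. The same principle is used to compare generic initial ideals by Conca \cite{C} and, in the exterior algebra, by Murai \cite{M}.

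\begin{lemma}\label{semi}
If $\delta:Y\to Z$ is a linear map preserving the gradings and $W\subset Y$ is a subspace, then $\dim\delta(W)\geq\dim\delta(\init(W))$.
\end{lemma}

\begin{proof}
For $0\neq y\in W$, the element $\delta(\init(y))$ is either zero or equal to $\init(\delta(y))$. Thus $\delta(\init(W))\subset\init(\delta(W))$.
\end{proof}

From now on, initial spaces are taken with respect to the grading in which $e_i$ has weight $2^{n+1}+2^i$. Distinct monomials have distinct weights, and a monomial of smaller degree has smaller weight. So for $W\subset E$ the space $\init(W)$ is spanned by monomials. Moreover, the image of $W$ in $E/E_{\geq k}$ has dimension equal to the number of these monomials of degree less than $k$.

For the rest of \S1 and in \S2, fix $D$ with $D=\Ann(D)$, and let $M=D\oplus VD$. Put
$$\mathcal M_j=\{S\subset[n]:|S|=j,\ e_S\in\init(M)\},\qquad a_j=|\mathcal M_j|.$$
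The monomials of odd degree in $\init(M)$ span $\init(D)$, and those of even degree span $\init(VD)$. Let
$$\alpha=\sum_{j\leq m,\ j\text{ odd}}a_j,\qquad \beta=\sum_{j\leq m,\ j\text{ even}}a_j.$$

\begin{lemma}\label{count}
The family $\bigcup_j\mathcal M_j$ is intersecting, $a_j+a_{n-j}=\binom nj$ for all $j$, and
$$\dim(\Eev\oplus D)=b(n)+\alpha-\beta .$$
\end{lemma}

\begin{proof}
Suppose that $x,y\in M$ have $\init(x)=e_S$ and $\init(y)=e_T$ with $S\cap T=\emptyset$. Then $\init(xy)=e_Se_T\neq0$, contrary to $M^2=0$. So the family is intersecting. It has $2^{n-1}$ members, and hence contains exactly one set of each complementary pair. This gives the second assertion. Finally,
$$\dim D=\alpha+\sum_{k>m,\ k\text{ odd}}\Big(\binom nk-a_{n-k}\Big)=\alpha+b(n)-2^{n-1}-\beta.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{lower}}

Let $\Sym\subset V\otimes V$ be the space of symmetric tensors. Let
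$$\delta:\Sym\otimes E\to V\otimes E$$
be the restriction of the map $u\otimes v\otimes z\mapsto u\otimes vz$. Its image is killed by the multiplication $V\otimes E\to E$. We first estimate the rank of $\delta$ on monomials.

\begin{lemma}\label{monomial}
Let $j\leq m-1$, let $\mathcal F$ be a family of $j$-subsets of $[n]$, and let $W$ be the span of the $e_A$ with $A\in\mathcal F$. Then $\dim\delta(\Sym\otimes W)\geq n|\mathcal F|$.
\end{lemma}

\begin{proof}
The space $\delta(\Sym\otimes W)$ is $\mathbb Z^n$-graded. We count separately in the multidegrees which are squarefree and in those which are not.

Let $B=A\cup\{k\}$ with $A\in\mathcal F$ and $k\notin A$. Then $\delta(e_k\otimes e_k\otimes e_A)=\pm e_k\otimes e_B$, and for $i\in A$ we have
$$\delta\big((e_i\otimes e_k+e_k\otimes e_i)\otimes e_A\big)=\pm e_i\otimes e_B .$$
So the image contains $e_i\otimes e_B$ for all $j+1$ elements $i\in B$. By double counting, there are at least $(n-j)|\mathcal F|/(j+1)$ such sets $B$. This gives at least $(n-j)|\mathcal F|$ independent vectors in multidegrees which are not squarefree.

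Now let $C$ be a $(j+2)$-set. Let $\Gamma_C$ be the graph on $C$ whose edges are the pairs $\{i,k\}$ with $C\setminus\{i,k\}\in\mathcal F$. Each edge gives a vector
$$\pm e_i\otimes e_{C\setminus\{i\}}\pm e_k\otimes e_{C\setminus\{k\}}$$
in the image, and the vectors given by the edges of a forest are independent. A component of $\Gamma_C$ with $c$ vertices has at most $(j+2)(c-1)/2$ edges. So a spanning forest contains at least the fraction $2/(j+2)$ of the edges. The graphs $\Gamma_C$ have $\binom{n-j}2|\mathcal F|$ edges altogether. Hence the squarefree multidegrees contribute at least
$$\frac{(n-j)(n-j-1)}{j+2}|\mathcal F|\geq(n-j)|\mathcal F|,$$
where we used $n-j-1\geq m+1\geq j+2$. Since $2(n-j)\geq n$, we are done.
\end{proof}

The next inequality expresses the fact that $M$ is generated by odd elements.

\begin{lemma}\label{syzygy}
For every odd $r$ with $1\leq r\leq m$, one has
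$$\sum_{j\leq r+1,\ j\text{ even}}a_j\ \leq\ n\Big(\sum_{j\leq r,\ j\text{ odd}}a_j-\sum_{j\leq r-1,\ j\text{ even}}a_j\Big).$$
\end{lemma}

\begin{proof}
Let $\bar D$ be the image of $D$ in $\bar E=E/E_{\geq r+2}$. Its dimension is the sum of the $a_j$ over odd $j\leq r$. Multiplication defines a map
$$\pi:V\otimes\bar D\to E/E_{\geq r+3}.$$
The image of $\pi$ is the image of $VD$, so the rank of $\pi$ is the left-hand side of the inequality.

Let $\bar\delta:\Sym\otimes E\to V\otimes\bar E$ be induced by $\delta$. Since $V\cdot VD\subset D$, the space $\bar\delta(\Sym\otimes VD)$ lies in $V\otimes\bar D$, and it is contained in $\ker\pi$. The map $\bar\delta$ preserves weights, and $\init(\Sym\otimes VD)=\Sym\otimes\init(VD)$. Lemma \ref{semi}, followed by Lemma \ref{monomial} for the families $\mathcal M_j$, gives
$$\dim\ker\pi\geq\dim\bar\delta\big(\Sym\otimes\init(VD)\big)\geq n\sum_{j\leq r-1,\ j\text{ even}}a_j .$$
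The assertion follows by subtracting this from $\dim(V\otimes\bar D)$.
\end{proof}

\begin{theorem}\label{lower}
Let $K$ be any field of characteristic not $2$.
\begin{itemize}
\item[(i)] If $m$ is odd, then $\mu(n)\geq b(n)+\left\lceil\frac1{n+1}\binom nm\right\rceil$.
\item[(ii)] If $m$ is even, then $\mu(n)\geq b(n)-\binom{2m}{m-1}+\frac1n\binom{2m}{m-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas \ref{structure} and \ref{count}, it is enough to bound the integer $\alpha-\beta$ from below.

(i) Lemma \ref{syzygy} with $r=m$ gives $\beta+a_{m+1}\leq n(\alpha-\beta)$. Also, $a_{m+1}=\binom nm-a_m\geq\binom nm-\alpha$. Hence $\binom nm\leq(n+1)(\alpha-\beta)$.

(ii) Lemma \ref{syzygy} with $r=m-1$ gives $a_m\leq\beta\leq n(\alpha-\beta+a_m)$. Thus $\alpha-\beta\geq-(1-\frac1n)a_m$. The family $\mathcal M_m$ is intersecting and $n\geq2m$, so the Erd\H{o}s--Ko--Rado theorem \cite{EKR} gives $a_m\leq\binom{n-1}{m-1}=\binom{2m}{m-1}$.
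\end{proof}

\section{Isotropic subspaces for systems of alternating forms}

In \S\S3--5 the field $K$ is algebraically closed. Let $X$ and $P$ be finite-dimensional vector spaces with $d=\dim P\geq3$. Suppose that we are given alternating bilinear forms $\omega_v$ on $X$ depending linearly on $v\in P$. Write $\omega_v(x)$ for the functional $\omega_v(x,\cdot)\in X^*$. For a subspace $G\subset X$, let $\omega_P(G)$ be the span of all $\omega_v(x)$ with $v\in P$ and $x\in G$. Let $C(G)\subset X$ be the common kernel of these functionals.

We call $G$ \textit{isotropic} if $G\subset C(G)$. In this case the forms descend to $C(G)/G$. Since the forms are alternating, the maximal isotropic subspaces are those with $G=C(G)$. They have dimension at least $\dim X/(d+1)$, which is the usual greedy bound (see \cite{BGH} for isotropic subspaces of such systems). We will give a condition under which this bound is nearly attained.

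\begin{definition}
For a subspace $U\subset P$, let
$$R_U=R_U(X)=\{x\in X:\omega_u(x)=0\text{ for all }u\in U\}.$$
Put $\sigma(X)=(\dim X-2d^2)/(2d-2)$. We say that $X$ is \textit{balanced} if
$$\dim R_U\leq(d-\dim U)\,\sigma(X)$$
for every nonzero subspace $U\subset P$.
\end{definition}

In particular, if $X$ is balanced, then
\begin{equation}\label{half}
R_P=0\qquad\text{and}\qquad\dim R_{Kv}\leq\tfrac12\dim X-d^2\quad\text{for }0\neq v\in P.
\end{equation}

\begin{lemma}\label{step}
Suppose that $X$ is balanced and $\dim X\geq4d^3$. Then for all $f$ in a dense open subset of $X$, the map $v\mapsto\omega_v(f)$ is injective and $X'=C(Kf)/Kf$ is balanced.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(X)$, so that $\sigma\geq2d^2$. Call a subspace $U\subset P$ \textit{tight} if $U=0$ or $\dim R_U>(d-\dim U)\sigma-d^2$. We first show that a general $f\in X$ has the following two properties.
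\begin{itemize}
\item[(a)] If $U$ is tight and $v\in P\setminus U$, then $\omega_v(f)$ does not vanish on $R_U$.
\item[(b)] If $U\neq0$ and $\theta\in\mathrm{End}(U)$ is not a scalar, then there is no $x\in X$ with $\omega_u(x)=\omega_{\theta u}(f)$ for all $u\in U$.
\end{itemize}

Fix $U$ and $v$ as in (a), and put $U'=U+Kv$. The vectors $f$ violating (a) form a subspace which depends only on the flag $U\subset U'$. Its codimension is
$$\dim\omega_v(R_U)=\dim R_U-\dim R_{U'}.$$
If $U\neq0$, this exceeds $\sigma-d^2\geq d^2$. If $U=0$, it exceeds $d^2$ by \eqref{half}. The flags $U\subset U'$ form finitely many varieties of dimension less than $d^2$, and the set of violating triples $(U,U',f)$ is constructible. So the violating vectors $f$ lie in a proper closed subset of $X$.

Fix $U$ and $\theta$ as in (b). Subtracting a scalar from $\theta$ does not change the set of violating $f$, because the same multiple of $f$ can be subtracted from $x$. So we may assume that $\theta$ is singular and nonzero. Choose nonzero vectors $u_1\in\ker\theta$ and $u_2\in\mathrm{im}\,\theta$. Consider the vector space of pairs $(f,x)$ satisfying the equations in (b). For every such pair we have $x\in R_{Ku_1}$, and if $x=0$ then $f\in R_{Ku_2}$. By \eqref{half}, this space has dimension at most $\dim X-2d^2$. The pairs $(U,\theta)$ form finitely many varieties of dimension at most $d^2$. So again the violating vectors $f$ lie in a proper closed subset of $X$.

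Now let $f$ satisfy (a) and (b). By (a) for $U=0$, the map $v\mapsto\omega_v(f)$ is injective. Hence $\dim X'=\dim X-d-1$, and
$$\sigma(X')=\sigma-\frac{d+1}{2d-2}\geq\sigma-1 .$$
Let $U\subset P$ have dimension $j\geq1$. It remains to prove that $\dim R_U(X')\leq(d-j)(\sigma-1)$. We have $R_U(X')=\widetilde R/Kf$, where
$$\widetilde R=\{x\in C(Kf):\omega_u(x)\in\omega_P(Kf)\text{ for all }u\in U\}.$$
Each $x\in\widetilde R$ determines a linear map $\theta_x:U\to P$ by $\omega_u(x)=\omega_{\theta_xu}(f)$. The map $x\mapsto\theta_x$ is linear, with kernel $R_U\cap C(Kf)$.

If $U$ is not tight, then
$$\dim\widetilde R\leq\dim R_U+jd\leq(d-j)(\sigma-d),$$
which is enough. Suppose that $U$ is tight. For $u\in U$ the functional $\omega_u(x)$ vanishes on $R_U$. Thus $\theta_x(U)\subset U$ by (a), and $\theta_x$ is a scalar by (b). Property (a) also shows that the functionals $\omega_v(f)$ impose exactly $d-j$ conditions on $R_U$. Therefore
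$$\dim R_U(X')\leq\dim\big(R_U\cap C(Kf)\big)=\dim R_U-(d-j)\leq(d-j)(\sigma-1).\qedhere$$
\end{proof}

\begin{proposition}\label{greedy}
Let $G_0\subset X$ be isotropic, and suppose that $C(G_0)/G_0$ is balanced of dimension $h_0\geq4d^3$. Then there are $p_1,\dots,p_k\in X$ with the following properties.
\begin{itemize}
\item[(i)] The space $G=G_0+Kp_1+\dots+Kp_k$ is isotropic of dimension $\dim G_0+k$.
\item[(ii)] If $\sum_i\omega_{v_i}(p_i)\in\omega_P(G_0)$, then all $v_i$ are zero.
\item[(iii)] The space $C(G)/G$ is balanced of dimension $h=h_0-(d+1)k$, and $4d^3-d-1\leq h<4d^3$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that $G_i=G_0+Kp_1+\dots+Kp_i$ is isotropic and that $C(G_i)/G_i$ is balanced of dimension at least $4d^3$. Apply Lemma \ref{step} to $C(G_i)/G_i$, and let $p_{i+1}\in C(G_i)$ be a lift of the resulting vector. Then $G_{i+1}$ is isotropic, and $C(G_{i+1})/G_{i+1}$ is balanced with dimension smaller by $d+1$. For $v\neq0$ the functional $\omega_v(p_{i+1})$ is nonzero on $C(G_i)$, so it does not lie in $\omega_P(G_i)$. This gives (ii) by induction. We stop as soon as the dimension is less than $4d^3$.
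\end{proof}

To check that a space is balanced, we will use the following estimate.

\begin{lemma}\label{kernel}
Let $1\leq k<d$, and let $U\subset P$ have dimension $j\geq1$. Then
$$\dim\Big\{x\in\bigwedge\nolimits^kP:Ux=0\Big\}\leq\frac{d-j}{2d-2}\cdot\frac{2k}d\binom dk .$$
\end{lemma}

\begin{proof}
The space in question consists of the multiples of the product of a basis of $U$. So its dimension is $\binom{d-j}{k-j}$, which is zero for $j>k$. For $j=1$ we have equality. Passing from $j\leq k$ to $j+1$ multiplies the left-hand side by $(k-j)/(d-j)$ and the right-hand side by $(d-j-1)/(d-j)$.
\end{proof}

\section{Proof of Proposition \ref{key}}

In this section $m$ is odd and large, and
$$N=\binom nm,\qquad J=4n^3-1 .$$
We apply \S3 with $X=E_m$, $P=V$ and $\omega_v(x,y)=\langle vx,y\rangle$. These forms are alternating because $m$ is odd. Under the identification $X^*=E_{m+1}$ we have
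$$\omega_v(x)=vx,\qquad\omega_V(G)=VG,\qquad C(G)=\{x\in E_m:xG=0\}.$$

Choose distinct nonzero scalars $t_1,\dots,t_J$, and put $u_j=\sum_{i=1}^nt_j^ie_i$. Any $n$ of the vectors $u_j$ are independent, and all their coordinates are nonzero. The first step is to plant $J$ syzygies.

\begin{lemma}\label{start}
For large $m$ there are independent vectors $f_1,\dots,f_J\in E_m$ whose span $G_0$ has the following properties.
\begin{itemize}
\item[(i)] $G_0$ is isotropic.
\item[(ii)] For $v_1,\dots,v_J\in V$, one has $\sum_jv_jf_j=0$ if and only if $v_j\in Ku_j$ for all $j$.
\item[(iii)] $C(G_0)/G_0$ is balanced of dimension $N-nJ$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $J$ pairs $(A_j,B_j)$ of disjoint $(m-1)$-subsets of $[n]$, independently and uniformly at random. Let $T$ and $T'$ be sets from different pairs. The probability that $T\cap T'=\emptyset$ or $|T\setminus T'|\leq3$ is $O(n^6)/\binom n{m-1}$. There are only $O(n^6)$ choices of $T$ and $T'$. So for large $m$ we can fix the pairs in such a way that
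\begin{itemize}
\item sets from different pairs intersect, and
\item no $(m+2)$-set contains two of the $2J$ chosen sets.
\end{itemize}
By the second condition, the sum of the $2J$ spaces $E_2e_T$ is direct, and so is the sum of the spaces $Ve_T$. Put
$$f_j=u_j(e_{A_j}+e_{B_j}).$$
These vectors are independent, and the first condition gives (i).

Write $V_T$ for the span of the $e_i$ with $i\in T$. The sum $Ku_j+V_{A_j}+V_{B_j}$ is direct and has dimension $n-2$. If $\sum_jv_jf_j=0$, then $v_ju_je_{A_j}=v_ju_je_{B_j}=0$ for all $j$. Hence
$$v_j\in(Ku_j+V_{A_j})\cap(Ku_j+V_{B_j})=Ku_j .$$
The converse is clear, so (ii) holds. It follows that $\dim VG_0=(n-1)J$, and that $\bar X=C(G_0)/G_0$ has dimension $N-nJ$.

For $U\subset V$, the space $R_U(\bar X)$ is the image of
$$\{x\in C(G_0):Ux\subset VG_0\}.$$
If $1\leq j=\dim U<n$, then Lemma \ref{kernel} gives
$$\dim R_U(\bar X)\leq\frac{n-j}{2n-2}\Big(N-\frac Nn\Big)+n^2J .$$
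Since $N$ grows exponentially with $n$, for large $n$ this is at most $\frac{n-j}{2n-2}(N-nJ-2n^2)$ for all these $j$.

It remains to treat $U=V$. We must show that $x\in E_m$ and $Vx\subset VG_0$ imply $x\in G_0$. Let $e_S$ be a monomial occurring in $x$. For each $i\notin S$, the monomial $e_{S\cup\{i\}}$ occurs in $e_ix$, so $S\cup\{i\}$ contains a chosen set. By the second condition this set is the same for all $i$, and hence it is contained in $S$. Thus
$$x=\sum_j(y_je_{A_j}+z_je_{B_j})\qquad\text{with }y_j,z_j\in V.$$
For each $v\in V$, write $vx=\sum_jv_jf_j$. Comparing components, we get
\begin{equation}\label{compare}
vy_je_{A_j}=v_ju_je_{A_j},\qquad vz_je_{B_j}=v_ju_je_{B_j}.
\end{equation}
Multiplying the first equation by $u_j$ shows that $u_jy_je_{A_j}$ is killed by every $v\in V$. As its degree is less than $n$, it is zero. So we may take $y_j\in Ku_j$, and likewise $z_j\in Ku_j$. After subtracting an element of $G_0$ from $x$, we may assume that $z_j=0$ and $y_j=\lambda_ju_j$. Now \eqref{compare} says that $v_j\in Ku_j+V_{B_j}$ and $\lambda_jv-v_j\in Ku_j+V_{A_j}$. Thus $\lambda_jv$ lies in the proper subspace $Ku_j+V_{A_j}+V_{B_j}$ for every $v\in V$. Hence all $\lambda_j$ vanish, and $x=0$.
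\end{proof}

\begin{proposition}\label{key}
Let $K$ be algebraically closed, and let $m$ be odd and sufficiently large. Then there is a subspace $G\subset E_m$ of dimension $\left\lceil\frac1{n+1}\binom nm\right\rceil$ such that $G=\{x\in E_m:xG=0\}$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{greedy} to the space $G_0$ of Lemma \ref{start}. We obtain an isotropic subspace $H$ with a basis $f_1,\dots,f_g$ extending $f_1,\dots,f_J$. Put $u_i=0$ for $J<i\leq g$. By Lemma \ref{start}(ii) and Proposition \ref{greedy}(ii),
\begin{equation}\label{relations}
\sum_{i=1}^gv_if_i=0\quad\Longleftrightarrow\quad v_i\in Ku_i\text{ for all }i.
\end{equation}
The space $\bar X=C(H)/H$ is balanced. Its dimension is $h=N-nJ-(n+1)(g-J)$, and $J-n\leq h\leq J$. Thus $(n+1)g=N+J-h$ lies between $N$ and $N+n$, which means that
$$g=\Big\lceil\frac N{n+1}\Big\rceil .$$
Also, $\dim VH=N-g-h$. We will deform $H$ so as to gain the missing $h$ dimensions.

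First we choose the direction of the deformation. For $j\leq h$, let $L_j\subset\bar X^*$ consist of the functionals $\omega_{u_j}(x)$ with $x\in\bar X$. For a nonempty $S\subset[h]$, the sum $\sum_{j\in S}L_j$ is the annihilator of $R_U(\bar X)$, where $U$ is spanned by the $u_j$ with $j\in S$. By \eqref{half}, this sum is all of $\bar X^*$ if $|S|\geq n$, and it has dimension at least $h/2\geq n$ in any case. So
$$\dim\sum_{j\in S}L_j\geq|S|\qquad\text{for all }S\subset[h].$$
By Rado's theorem \cite{R}, this condition guarantees that one can choose a vector from each $L_j$ so that the chosen vectors are independent. Thus there are $x_1,\dots,x_h\in C(H)$ such that $u_1x_1,\dots,u_hx_h$ are independent as functionals on $C(H)$, that is, independent modulo $VH$. Put $x_i=0$ for $h<i\leq g$.

Next we show that the deformation is unobstructed. The equations $f_if_l=0$ for $i<l$ have the linearization
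$$\Phi:(E_m)^g\to(E_{2m})^{\binom g2},\qquad(y_i)\mapsto(y_if_l+f_iy_l)_{i<l}.$$
We claim that $\Phi$ is surjective. A functional on its target is given by vectors $v_{il}\in V$ for $i<l$. Put $v_{li}=-v_{il}$ and $v_{ii}=0$. Since all the factors are odd,
$$\sum_{i<l}v_{il}(y_if_l+f_iy_l)=-\sum_iy_i\sum_lv_{il}f_l .$$
If the functional vanishes on the image of $\Phi$, then $\sum_lv_{il}f_l=0$ for every $i$. By \eqref{relations} and antisymmetry, $v_{il}\in Ku_l\cap Ku_i=0$ for $i\neq l$. This proves the claim.

Since $x_i\in C(H)$, the tuple $(x_i)$ lies in $\ker\Phi$. Using the surjectivity of $\Phi$ at each order $t^2,t^3,\dots$, we find power series
$$f_i(t)=f_i+tx_i+\cdots\in E_m[[t]]$$
with $f_i(t)f_l(t)=0$ for all $i$ and $l$. They are independent over $K((t))$. For $j\leq h$ we have $u_jf_j=0$, so $t^{-1}u_jf_j(t)$ is a power series with constant term $u_jx_j$. Hence the constant terms of the series $vf_i(t)$, for $v\in V$ and $i\leq g$, together with those of the series $t^{-1}u_jf_j(t)$, span a space of dimension $\dim VH+h=N-g$. Therefore the vectors $vf_i(t)$ span a space of dimension at least $N-g$ over $K((t))$.

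Consider the following conditions on a $g$-tuple in $E_m$: it is independent, and its span $G$ satisfies $G^2=0$ and $\dim VG\geq N-g$. They define a locally closed set over $K$, and we have found a point of this set over $K((t))$. By the Nullstellensatz it has a point over $K$. For the corresponding $G$ we have $G\subset C(G)$ and $\dim C(G)=N-\dim VG\leq g$. Thus $G=C(G)$.
\end{proof}

\section{Maximal commutative subalgebras of small dimension}

\begin{theorem}\label{upper}
Let $K$ be algebraically closed, and let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] If $m$ is odd, then $\mu(n)=b(n)+\left\lceil\frac1{n+1}\binom nm\right\rceil$.
\item[(ii)] If $m$ is even, then $\mu(n)\leq b(n)-\binom{2m}{m-1}+\frac1n\binom{n}{m-1}+4n^3$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the fact that a nonzero $x\in E_j$ has $xE_k\neq0$ whenever $j+k\leq n$.

(i) Take $G$ as in Proposition \ref{key}, and put
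$$D=G\oplus(\Eodd\cap E_{\geq m+2}).$$
The space $\Ann(D)$ is graded. It contains every odd element of degree at least $m+2$, and it is zero in degrees less than $m$ because $E_{m+2}\subset D$. In degree $m$ it equals $G$. So $\Ann(D)=D$, and $\Eev\oplus D$ is a maximal commutative subalgebra of dimension $b(n)+\dim G$. Theorem \ref{lower}(i) gives the opposite inequality.

(ii) Let $P$ be the span of $e_2,\dots,e_n$, so that $d=\dim P=2m$. Put
$$D_0=e_1\bigwedge\nolimits^mP\oplus(\Eodd\cap E_{\geq m+3}),\qquad X=\bigwedge\nolimits^{m-2}P\oplus\bigwedge\nolimits^{m+1}P,$$
and embed $X$ in $\Eodd$ by $(x,y)\mapsto e_1x+y$. Then
$$2^{n-1}+\dim D_0=b(n)-\binom{2m}{m-1},\qquad\dim X=\binom n{m-1}.$$
The graded space $\Ann(D_0)$ contains all odd elements of degree at least $m+1$, and it is zero in degrees at most $m-3$. In degree $m-1$ it equals $e_1\bigwedge^{m-2}P$. Thus $\Ann(D_0)=D_0\oplus X$. For two elements of $X$ we have
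$$(e_1x+y)(e_1x'+y')=e_1(xy'-x'y).$$
For $v\in P$, define an alternating form on $X$ by
$$\omega_v\big((x,y),(x',y')\big)=v(xy'-x'y)\in\bigwedge\nolimits^{2m}P\cong K .$$
If $G\subset X$ is maximal isotropic for these forms, then $D=D_0\oplus G$ satisfies $\Ann(D)=D$.

We check that $X$ is balanced. We have $R_U=\{(x,y):Ux=0,\ Uy=0\}$. For $\dim U=j\geq1$, Lemma \ref{kernel} gives
\begin{align*}
\dim R_U&\leq\frac{d-j}{2d-2}\left(\frac{m-2}m\binom{2m}{m-2}+\frac{m+1}m\binom{2m}{m+1}\right)\\
&=\frac{d-j}{2d-2}\left(\dim X-\frac{m-4}{m(m+2)}\binom{2m}{m-1}\right).
\end{align*}
For large $m$ the subtracted term exceeds $2d^2$, as required.

Now Proposition \ref{greedy} with $G_0=0$ gives an isotropic subspace $H$ with $\dim H\leq\dim X/(d+1)$ and $\dim C(H)/H<4d^3$. A maximal isotropic subspace $G$ containing $H$ lies in $C(H)$. Since $d+1=n$, we get $\dim G\leq\frac1n\binom n{m-1}+4n^3$, and $\Eev\oplus D_0\oplus G$ is the required subalgebra.
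\end{proof}

\begin{cor}\label{asymptotic}
Let $K$ be algebraically closed, and define $c_n$ by
$$\mu(n)=3\cdot2^{n-2}-\Big(\frac12-\frac{c_n}n\Big)\binom{2m}m .$$
Then $c_n=2+o(1)$ for odd $m$, and $3-o(1)\leq c_n\leq4+o(1)$ for even $m$.
\end{cor}

\begin{proof}
Both $\binom nm$ and $\binom n{m-1}$ are asymptotic to $2\binom{2m}m$, and
$$\binom{2m}{m-1}=\Big(1-\frac2{n+1}\Big)\binom{2m}m .$$
Substitute these in Theorems \ref{lower} and \ref{upper}.
\end{proof}

\begin{rem}
Lemma \ref{step} allows any $f$ in a dense open set. So if the forms are defined over an infinite subfield of $K$, the vectors in Proposition \ref{greedy} can be chosen over that subfield. It follows that Theorem \ref{upper}(ii) holds over every infinite field of characteristic not $2$. For large odd $m$, the space $E_m$ of \S4 is itself balanced by Lemma \ref{kernel}, and the same argument gives
$$\mu(n)\leq b(n)+\frac1{n+1}\binom nm+4n^3$$
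over such a field. Hence Corollary \ref{asymptotic} holds, and \eqref{DZconj} fails for large $n\equiv3\pmod4$, over every infinite field of characteristic not $2$.

Our construction does not treat finite fields or small $n$. For $n\equiv1\pmod4$, we do not know whether $c_n$ has a limit.
\end{rem}

\end{document}
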